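\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
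\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\keywords{Fano--Mori contractions, Fano manifolds, toric singularities, complete intersections}
\subjclass[2020]{Primary: 14E30, 14J45; Secondary: 14B05, 14M25}

\begin{document}

\title{Bases of Fano--Mori contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularities that can occur on the base of a Fano--Mori contraction of a smooth variety.
The base is always of klt type, and for several important classes of contractions it is factorial and canonical.
We show that in general every toric singularity occurs, even when the general fiber is required to be a smooth complete intersection in projective space.
In particular, every cyclic quotient surface singularity occurs, so the minimal log discrepancy of the base has no positive lower bound in terms of the dimension of the base.

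We also prove a projective version: up to a smooth factor, every toric singularity appears on the image of a Fano manifold under a contraction.
In the opposite direction, we construct klt singularities that are not the base of any Fano--Mori contraction of a smooth variety.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns Fano--Mori contractions $f\colon X\to Y$ of smooth varieties, that is, projective morphisms with $f_*\oo_X=\oo_Y$ for which $-K_X$ is relatively ample.
A basic problem is to determine how singular the base $Y$ can be (see \cite[Section 1]{AW97}).
The base has rational singularities by work of Koll\'ar \cite{Kol86}, and it is of klt type by work of Fujino \cite{Fuj99}.
For instance, a two-dimensional base has quotient singularities.

Much more is true under additional hypotheses.
Andreatta and Wi\'sniewski showed that if $f$ is equidimensional and $Y$ has quotient singularities, then $Y$ is smooth \cite[Proposition 1.3]{AW97}.
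Casagrande showed that $Y$ is factorial and canonical when $f$ is quasi-elementary \cite[Lemma 3.10]{Cas08} or special \cite[Proposition 2.20]{Cas20}.
In low dimension, Mori and Prokhorov proved that the base of a conic bundle on a terminal threefold has only Du Val singularities of type $A$ \cite{MP08}.
For arbitrary contractions, the main constraint is the McKernan--Shokurov conjecture, proved by Alexeev and Borisov in the toric case \cite{AB14} and by Birkar in general \cite{Bir23}.
When $X$ is smooth, it bounds the log discrepancies of $Y$ from below in terms of the relative dimension of $f$.

These results leave open how much the smoothness of $X$ alone restricts the base.
If $Y$ is a surface, must its singularities be Du Val?
Is there at least a lower bound for the log discrepancies of $Y$ that depends only on $\dim Y$?
Our main result answers both questions in the negative, and shows that among toric singularities there is no restriction at all.

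\begin{introthm}\label{introthm:toric}
Let $Y$ be a normal affine toric variety. Then there exist a smooth quasi-projective variety $X$ and a Fano--Mori contraction $f\colon X\to Y$ whose general fiber is a smooth complete intersection in a projective space.
\end{introthm}

Thus, every quotient singularity by a finite abelian group occurs on such a base. We are not aware of an earlier example in which $X$ is smooth and $Y$ is a surface with a non-canonical singularity.
For cones over rational normal curves, the construction can be made explicit.

\begin{introthm}\label{introthm:explicit}
For every $k\geq 2$, there is a Fano--Mori contraction from a smooth variety of dimension $(k-1)^2+3$ onto the surface singularity $\frac1k(1,1)$, whose minimal log discrepancy is $2/k$.
\end{introthm}

In particular, the dependence on the relative dimension in Birkar's theorem cannot be removed, even if the total space is smooth and the base is a surface.

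\subsection{Images of Fano manifolds}
The image of a Fano manifold under a contraction is of Fano type (see, e.g., \cite{FG12}).
Ampleness of $-K_X$ is a much stronger condition than relative ampleness, but it does not exclude any toric singularity, provided that we allow a smooth factor.

\begin{introthm}\label{introthm:global}
Let $Y$ be a normal affine toric variety with a torus-fixed point $o$. Then there exist a smooth projective Fano variety $X$, a contraction $X\to Z$, an open subset $Z^\circ\subset Z$, and a smooth morphism $Z^\circ\to Y$ whose image contains $o$.
\end{introthm}

For example, every cyclic quotient surface singularity is the transversal singularity of the image of some Fano manifold along a subvariety of codimension two.

The three theorems above come from the following statement. It allows us to pass from a graded base to its part of degree zero.

\begin{introthm}[cf.~Theorem~\ref{thm:graded}]\label{introthm:graded}
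Let $W\to\Spec R$ be a Fano--Mori contraction of a smooth variety. Assume that $\Gm^r$ acts on $W$ and that the induced grading of $R$ is supported in $\nn^r$. Then $\Spec R_0$ is the base of a Fano--Mori contraction of a smooth variety.
\end{introthm}

To prove Theorem~\ref{introthm:graded}, we twist $W$ over a product of large projective spaces, as in the finite-dimensional approximations to the Borel construction \cite{Tot99}. We then set the functions of positive degree equal to general forms on that product. These equations make the variety proper over $\Spec R_0$, and their effect on the canonical class does not grow with the dimension of the projective spaces. The use of equations to avoid the points with non-trivial stabilizer is familiar from the Godeaux--Serre construction and from Mori's weighted complete intersections \cite{Mor75}.

In the toric case, we obtain $W$ from a resolution of $Y$ by repeatedly taking wedges of its polyhedron. Wedges were used by Haase and Melnikov to realize lattice polytopes as faces of reflexive ones \cite{HM06}, and they are known to preserve smoothness (see, e.g., \cite{BBCG15}). We apply the same operation to unbounded polyhedra.

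\subsection{Singularities that do not occur}
In view of Theorem~\ref{introthm:toric}, one might guess that Fujino's condition characterizes the possible bases. This is not the case.

\begin{introthm}[cf.~Theorem~\ref{thm:obstruction}]\label{introthm:obstruction}
For every $n\geq 10$, there is an $n$-dimensional klt singularity such that none of its \'etale neighborhoods is the base of a Fano--Mori contraction of a smooth variety.
\end{introthm}

These singularities are quotients of the anticanonical cone over $(\pp^1)^{n-1}$ by a large subgroup of $S_4^{n-1}$. The group leaves very little room for invariant boundaries, as in the theory of exceptional singularities.

We do not obtain a full classification of the possible bases. In dimension two, our results settle the cyclic quotient singularities, and the non-cyclic ones remain undecided (Question~\ref{quest:surfaces}).

\subsection{Outline}
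Section~\ref{sec:prelim} collects the results that we use on pairs, the canonical bundle formula, and lattice polyhedra.
Theorem~\ref{introthm:graded} is proved in Section~\ref{sec:graded}.
Section~\ref{sec:toric} contains the wedge construction and the proofs of Theorems~\ref{introthm:toric} and~\ref{introthm:explicit}.
Theorem~\ref{introthm:global} is proved in Section~\ref{sec:global}, and Theorem~\ref{introthm:obstruction} in Section~\ref{sec:obstruction}.
Section~\ref{sec:ex} discusses examples and open questions.

\subsection*{Notation}
All varieties are irreducible and defined over $\cc$, and $\nn$ contains $0$.
The symmetric and alternating groups on four letters are $S_4$ and $A_4$.
If a torus acts on a variety, then a function $h$ has degree $d$ when $h(t\cdot w)=t^dh(w)$. We use the same convention for sections of linearized line bundles.

\section{Preliminaries}\label{sec:prelim}

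Here we fix terminology and state the known results that enter the proofs.

\subsection{Contractions and singularities of pairs}
We follow \cite{KM98}, except that $a(P;X,B)$ denotes the \emph{log} discrepancy of a divisor $P$ over $X$.

\begin{definition}
A \defi{contraction} is a projective morphism $f\colon X\to Y$ of normal quasi-projective varieties with $f_*\oo_X=\oo_Y$. We call $Y$ its \defi{base}.
If $X$ is smooth and $-K_X$ is $f$-ample, then $f$ is a \defi{Fano--Mori contraction}. We put no condition on the relative Picard number.
A contraction is \defi{of Fano type} if there is an effective $\qq$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is $f$-ample.
\end{definition}

\begin{theorem}\label{thm:standard}
The following statements hold.
\begin{enumerate}
\item\label{item:vanishing} If $f\colon X\to Y$ is a contraction of Fano type, then $R^qf_*\oo_X=0$ for $q>0$.
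\item\label{item:bpf} If $f$ is a contraction of Fano type and $\eta$ is an $f$-nef line bundle, then $\eta^{\otimes m}$ is $f$-generated for every sufficiently large $m$.
\item\label{item:adjunction} Let $E$ be a smooth divisor on a smooth variety $X$, and let $B$ be an effective $\qq$-divisor whose support does not contain $E$. If $(E,B|_E)$ is klt, then $(X,E+B)$ is plt near $E$.
\item\label{item:finite} Let $q\colon C\to Y$ be a finite surjective morphism of normal varieties, and let $K_C+B_C=q^*(K_Y+B)$. If a divisor $\hat P$ over $C$ lies above a divisor $P$ over $Y$ with ramification index $e$, then $a(\hat P;C,B_C)=e\cdot a(P;Y,B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~\eqref{item:vanishing} follows from relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM87}. Parts~\eqref{item:bpf} and~\eqref{item:adjunction} are \cite[Theorems 3.24 and 5.50]{KM98}. Part~\eqref{item:finite} is shown in the proof of \cite[Proposition 5.20]{KM98}.
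\end{proof}

\subsection{The canonical bundle formula}
This subsection is only needed for Theorem~\ref{introthm:obstruction}.

Let $f\colon X\to Y$ be a contraction, and let $(X,\Theta)$ be a klt pair with $K_X+\Theta\sim_\qq 0$.
If $D$ is a divisor over $X$, then the restriction of $\ord_D$ to $\cc(Y)$ is either trivial or equal to $c\cdot\ord_P$, where $P$ is a divisor over $Y$ and $c$ is a positive integer \cite[Lemma 4.1]{BHJ17}.
For a divisor $P$ over $Y$, let $t_P>0$ be the minimum of $a(D;X,\Theta)/c$ over all $D$ that restrict to a multiple of $\ord_P$. This is the log canonical threshold of the pullback of $P$ over its generic point.
The \defi{discriminant} on a birational model $\tilde Y\to Y$ is $\tilde B\coloneqq\sum_{P\subset\tilde Y}(1-t_P)P$.

\begin{theorem}[{\cite{Kaw98}, \cite[Theorem 0.2]{Amb04}}]\label{thm:cbf}
In this setting, every projective birational model of $Y$ is dominated by a projective resolution $\tilde Y\to Y$ on which $\tilde B$ has simple normal crossing support and $-(K_{\tilde Y}+\tilde B)$ is nef over $Y$.
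\end{theorem}

The next lemma is the argument of \cite{Fuj99}, with one divisor kept track of.

\begin{lemma}\label{lem:boundary}
Let $f\colon X\to Y$ be a contraction of Fano type with $Y$ affine. Let $D\subset X$ be a prime divisor such that $\ord_D$ restricts to a positive multiple of $\ord_P$, where $P$ is a divisor over $Y$. Then there is an effective $\qq$-divisor $B$ on $Y$ such that $(Y,B)$ is klt and $a(P;Y,B)\leq 1$.
\end{lemma}

\begin{proof}
Add a general effective $\qq$-divisor in the class $-(K_X+\Delta)$ to $\Delta$. This gives $\Theta\geq 0$ such that $(X,\Theta)$ is klt and $K_X+\Theta\sim_\qq 0$.
Let $\nu\colon\tilde Y\to Y$ be as in Theorem~\ref{thm:cbf}, with $P$ a divisor on $\tilde Y$.
Prime divisors on $X$ have log discrepancy at most $1$. Hence the coefficient of $\tilde B$ is nonnegative at $P$ and at every divisor that is not $\nu$-exceptional. All its coefficients are less than $1$.

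Since $\nu$ is birational and $Y$ is affine, every line bundle on $\tilde Y$ has a nonzero section. So there is an effective divisor $F$ with $-F$ ample.
For a small rational $\epsilon>0$, choose a general effective $\qq$-divisor $A$ in the ample class $-(K_{\tilde Y}+\tilde B)-\epsilon F$, and put $\Gamma\coloneqq\tilde B+\epsilon F+A$.
Then $K_{\tilde Y}+\Gamma\sim_\qq 0$, and all log discrepancies of $(\tilde Y,\Gamma)$ are positive.
The divisor $B\coloneqq\nu_*\Gamma$ is effective and satisfies $\nu^*(K_Y+B)=K_{\tilde Y}+\Gamma$. As $\Gamma\geq\tilde B$, it has the required properties.
\end{proof}

\subsection{Lattice polyhedra}\label{subsec:polyhedra}
We use the following facts from \cite[Sections 7.1 and 7.2]{CLS11}.
Let $M$ be a lattice. Let $Q\subset M_\rr$ be a full-dimensional rational polyhedron which contains no line and whose vertices lie in $M$. Write its facet presentation as
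\[
Q=\{u\in M_\rr \mid \langle u,v_i\rangle+m_i\geq 0 \text{ for all } i\},
\]
with the $v_i$ primitive. Let $W$ be the toric variety of the normal fan of $Q$, and let $\rec Q$ be the recession cone.
Then $H^0(W,\oo_W)=\cc[\rec Q\cap M]$, the variety $W$ is projective over the spectrum of this ring, and the invariant divisor $\sum m_iD_i$ is ample.

We say that $Q$ is \defi{smooth} if, at each vertex, the normals $v_i$ of the facets through that vertex form a basis of the dual lattice. This is equivalent to the smoothness of $W$.
Since $-K_W\sim\sum D_i$, the divisor $-K_W$ is ample as soon as some interior lattice point of $Q$ is at lattice distance one from every facet.

\section{Contractions and gradings}\label{sec:graded}

The goal of this section is to prove Theorem~\ref{introthm:graded}. We describe the construction precisely, because its details are needed later.

\begin{notation}\label{not:construction}
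Let $W\to\Spec R$ be a Fano--Mori contraction of a smooth variety. Let $T\coloneqq\Gm^r$ act on $W$ in such a way that $R=\bigoplus_{w\in\nn^r}R_w$. We make two choices.
\begin{itemize}
\item Let $h_1,\dots,h_s\in R$ be homogeneous elements of nonzero degrees $d_1,\dots,d_s\in\nn^r$ such that $R$ is finite over $R_0[h_1,\dots,h_s]$.
\item Let $e\geq1$ and $b$ be integers such that $\oo_W(-eK_W)$, with its natural linearization, is generated by finitely many homogeneous sections whose degrees have all coordinates at most $eb$.
\end{itemize}
Both choices are possible, because $R$ is finitely generated and $-K_W$ is ample. Let $d$ be the largest coordinate of $d_1+\dots+d_s$, and fix an integer $N$ with
\begin{equation}\label{eq:N}
N>b+d \qquad\text{and}\qquad N\geq s+2.
\end{equation}
Put $\Pi\coloneqq(\pp^{N-1})^r$, and let
\[
\pi\colon \mathcal W\coloneqq\bigl(W\times(\af^N\setminus\{0\})^r\bigr)/T\longrightarrow\Pi
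\]
be the Zariski locally trivial bundle with fiber $W$ associated to the standard $T$-torsor. We write $\oo_{\mathcal W}(j)\coloneqq\pi^*\oo_\Pi(j)$ for $j\in\zz^r$. Each $h_l$ defines a section of $\oo_{\mathcal W}(d_l)$. Choose general forms $g_l\in H^0(\Pi,\oo_\Pi(d_l))$, and define
\[
X\coloneqq\{h_1-g_1=\dots=h_s-g_s=0\}\subset\mathcal W.
\]
The $T$-invariant functions on $W$ give a morphism $f\colon X\to\Spec R_0$.
\end{notation}

\begin{theorem}\label{thm:graded}
In the setting of Notation~\ref{not:construction}, $X$ is a smooth variety and $f\colon X\to\Spec R_0$ is a Fano--Mori contraction.
\end{theorem}

We first compute the cohomology of the line bundles that occur in the Koszul complex of $X$.

\begin{lemma}\label{lem:cohomology}
Let $j\in\nn^r$ and $0\leq q\leq N-2$. Then $H^q(\mathcal W,\oo_{\mathcal W}(-j))=0$ unless $j=0$ and $q=0$. Moreover, $H^0(\mathcal W,\oo_{\mathcal W})=R_0$.
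\end{lemma}

\begin{proof}
By Theorem~\ref{thm:standard}\eqref{item:vanishing}, the sheaf $\oo_W$ has no higher cohomology. So the higher direct images of $\oo_{\mathcal W}$ under $\pi$ vanish, while $\pi_*\oo_{\mathcal W}=\bigoplus_wR_w\otimes\oo_\Pi(-w)$. Therefore
\[
H^q(\mathcal W,\oo_{\mathcal W}(-j))=\bigoplus_{w\in\nn^r}R_w\otimes H^q(\Pi,\oo_\Pi(-j-w)).
\]
If $j+w\neq0$, then $\oo_\Pi(-j-w)$ has negative degree on some factor, so by the K\"unneth formula it has no cohomology in degrees $q\leq N-2$. The only remaining summand has $j=w=0$.
\end{proof}

\begin{lemma}\label{lem:smooth-connected}
The scheme $X$ is a smooth variety of codimension $s$ in $\mathcal W$, and $H^0(X,\oo_X)=R_0$.
\end{lemma}

\begin{proof}
The variety $\mathcal W$ is smooth. The linear system spanned by $h_l$ and $H^0(\Pi,\oo_\Pi(d_l))$ has no base points, and its general member has the form $h_l-g_l$ up to a scalar. By Bertini's theorem, $X$ is smooth of pure codimension $s$, or empty.
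In both cases, $\oo_X$ is resolved by the Koszul complex $\mathcal K_\bullet$, where
\[
\mathcal K_p=\bigoplus_{I\subset\{1,\dots,s\},\ |I|=p}\oo_{\mathcal W}\Bigl(-\sum_{l\in I}d_l\Bigr).
\]
For $1\leq p\leq s$, Lemma~\ref{lem:cohomology} and \eqref{eq:N} give $H^{p-1}(\mathcal K_p)=H^p(\mathcal K_p)=0$. It follows that $H^0(X,\oo_X)=H^0(\mathcal W,\oo_{\mathcal W})=R_0$. This ring is a domain, so $X$ is nonempty and connected.
\end{proof}

\begin{lemma}\label{lem:proper}
The morphism $(f,\pi)\colon X\to\Spec R_0\times\Pi$ is proper. Under a local trivialization of $\pi$, each of its fibers is, as a set, a finite union of fibers of $W\to\Spec R$.
\end{lemma}

\begin{proof}
Let $V\to\Pi$ be the total space of $\bigoplus_l\oo_\Pi(d_l)$. The invariant functions and the sections $h_l$ define a morphism $\mathcal W\to\Spec R_0\times V$ over $\Pi$. Locally on $\Pi$, it is the product of an open subset of $\Pi$ with the composition
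\[
W\longrightarrow\Spec R\longrightarrow\Spec R_0\times\af^s.
\]
The first arrow is projective and the second is finite. The forms $g_l$ define a section $g\colon\Pi\to V$, and $X$ is the preimage of the closed subvariety $\Spec R_0\times g(\Pi)$. Both assertions follow by base change.
\end{proof}

It remains to check the positivity of the anticanonical class.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
By Lemmas~\ref{lem:smooth-connected} and~\ref{lem:proper}, the variety $X$ is smooth, the morphism $f$ is proper, and $f_*\oo_X=\oo_{\Spec R_0}$. It suffices to prove that $-K_X$ is $f$-ample.

Write $H_j$ for the class of $\oo_{\mathcal W}(j)$, and put $\mathbf 1\coloneqq(1,\dots,1)$.
A section of $\oo_W(-eK_W)$ of degree $w$ defines a section of $-eK_{\mathcal W/\Pi}+H_w$. For the generating sections in Notation~\ref{not:construction}, we have $eb\mathbf 1-w\in\nn^r$. Multiplying them by all forms of degree $eb\mathbf1-w$, we see that
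\[
A\coloneqq-K_{\mathcal W/\Pi}+H_{b\mathbf 1}
\]
has the property that $eA$ is globally generated. The restriction of $A$ to a fiber of $\pi$ is $-K_W$. Hence, by Lemma~\ref{lem:proper}, it is positive on every curve contracted by $(f,\pi)$.

The adjunction formula gives
\[
-K_X=(A+H_j)|_X,\qquad\text{where } j\coloneqq(N-b)\mathbf1-(d_1+\dots+d_s).
\]
By \eqref{eq:N}, all coordinates of $j$ are positive, so $H_j$ is the pullback of an ample divisor on $\Pi$. Thus $-K_X$ is the sum of two semiample divisors. If a curve is contracted by $f$, then $H_j$ is positive on it unless it is also contracted by $\pi$, and in that case $A$ is positive on it.
So a globally generated multiple of $-K_X$ defines a morphism over $\Spec R_0$ that is proper and contracts no curve. This morphism is finite, and hence $-K_X$ is $f$-ample.
\end{proof}

\section{Toric bases}\label{sec:toric}

In this section, we write the coordinate ring of any affine toric variety as the part of degree zero of a ring to which Theorem~\ref{thm:graded} applies. The second grading in the following statement will be used in Section~\ref{sec:global}.

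\begin{proposition}\label{prop:wedge}
Let $Y$ be a normal affine toric variety with a torus-fixed point. There exist a smooth toric variety $W$ and an action of $\Gm^2$ on $W$ such that, with $R\coloneqq H^0(W,\oo_W)$, the following hold.
\begin{enumerate}
\item\label{item:wedge-fano} The morphism $W\to\Spec R$ is a Fano--Mori contraction.
\item\label{item:wedge-grading} The grading of $R$ is supported in $\nn^2$. We have $R_{(0,0)}=\cc$ and $\bigoplus_{j}R_{(0,j)}=\oo(Y)$, and the elements of $\oo(Y)$ of nonzero degree vanish at the fixed point.
\item\label{item:wedge-fiber} The preimage in $W$ of the open orbit $Y^\circ\subset Y$ is isomorphic to $Y^\circ\times\af^c$ for some $c\geq0$, and the first factor of $\Gm^2$ acts on it by scaling $\af^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=\Spec\cc[\sigma^\vee\cap M]$, where $\sigma$ is a strongly convex cone of dimension $n=\dim Y$. Choose a projective toric resolution of $Y$ \cite[Theorem 11.1.9]{CLS11} and an invariant ample divisor on it. The polyhedron of this divisor is a smooth polyhedron
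\[
Q=\{u\in M_\rr\mid \ell_i(u)\coloneqq\langle u,v_i\rangle+m_i\geq0\text{ for } 1\leq i\leq t\}
\]
with recession cone $\sigma^\vee$. This cone is full-dimensional, so $Q$ has an interior lattice point. We move that point to the origin, so that $m_i\geq1$ for every $i$.

Let $c\coloneqq\sum_i(m_i-1)$ and $\hat M\coloneqq M\oplus\zz^c$. Denote the coordinates on $\zz^c$ by $z_{ij}$, where $1\leq i\leq t$ and $2\leq j\leq m_i$. Define the integral affine functions
\[
z_{i1}\coloneqq\ell_i(u)-\sum_{j=2}^{m_i}z_{ij},
\]
and the polyhedron
\[
\hat Q\coloneqq\{(u,z)\in\hat M_\rr\mid z_{ij}\geq0\text{ for }1\leq i\leq t\text{ and }1\leq j\leq m_i\}.
\]
In other words, a point of $\hat Q$ is a point $u\in Q$ together with a decomposition of each $\ell_i(u)$ into $m_i$ nonnegative summands. The polyhedron $\hat Q$ contains no line. At the lattice point $p\coloneqq(0,1,\dots,1)$, all the functions $z_{ij}$, including the $z_{i1}$, take the value $1$. In particular, $p$ is an interior point.

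We claim that $\hat Q$ is smooth. Let $(u,z)$ be a vertex of $\hat Q$. For each $i$, at most one of the $z_{ij}$ is positive there, since otherwise we could increase one and decrease another, in either direction. Next, $u$ is a vertex of $Q$. Otherwise we could move $u$ in two opposite directions inside the smallest face containing it, changing only the positive summand of each nonzero $\ell_i(u)$.
Let $I$ be the set of the $n$ indices with $\ell_i(u)=0$. The functions $z_{ij}$ that vanish at our vertex are all those with $i\in I$, and all but one for each $i\notin I$. There are $n+c$ of them.
The group generated by their linear parts contains $v_i$ for $i\in I$, and so it contains the dual lattice of $M$, because $Q$ is smooth. It therefore contains every $v_i$, and with it the linear part of the missing $z_{ij}$ for each $i\notin I$. Hence these $n+c$ linear parts form a basis of the dual lattice of $\hat M$. This shows that the vertex is a lattice point and proves the claim.

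Let $W$ be the toric variety of $\hat Q$. Every facet of $\hat Q$ contains a vertex, so it is defined by one of the functions $z_{ij}$, whose linear part is then primitive. Thus $p$ is at lattice distance one from every facet, and \eqref{item:wedge-fano} follows from Section~\ref{subsec:polyhedra}.

The ring $R$ is spanned by the characters $(u,z)\in\hat M$ that satisfy
\[
z_{ij}\geq0\quad(j\geq2)\qquad\text{and}\qquad\langle u,v_i\rangle\geq\sum_{j\geq2}z_{ij}\quad(1\leq i\leq t).
\]
Let $\Gm^2$ act through the torus of $W$, so that the character $(u,z)$ has degree
\[
\Bigl(\sum_i\sum_{j\geq2}z_{ij},\ \sum_i\langle u,v_i\rangle\Bigr).
\]
Both coordinates are nonnegative for the characters in $R$. The first vanishes exactly when $z=0$ and $u\in\sigma^\vee$, and both vanish only for the trivial character. This proves \eqref{item:wedge-grading}.

Finally, let $u_0$ be a lattice point in the interior of $\sigma^\vee$. Then $Y^\circ$ is the non-vanishing locus of the character $u_0$. On $W$, this character vanishes exactly along the divisors that correspond to facets $\{z_{i1}=0\}$. The remaining rays are spanned by the linear functions $z_{ij}$ with $j\geq 2$. They generate a cone of the fan, namely the normal cone of the face $Q\times\{0\}$. The corresponding affine chart is $Y^\circ\times\af^c$, and the coordinates of $\af^c$ have first degree one. This proves \eqref{item:wedge-fiber}.
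\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:toric}]
The variety $Y$ is the product of a torus and an affine toric variety with a fixed point, so we may assume that it has a fixed point.
Take $W$ as in Proposition~\ref{prop:wedge}, with the action of the first factor of $\Gm^2$ only. Then $R_0=\oo(Y)$. Let $h_1,\dots,h_s$ be homogeneous generators of $R$ over $R_0$ of positive degree. Theorem~\ref{thm:graded} gives a Fano--Mori contraction $f\colon X\to Y$ with $X$ smooth.

Let $y\in Y^\circ$ be a general point. By Proposition~\ref{prop:wedge}\eqref{item:wedge-fiber}, the fiber of $f$ over $y$ is
\[
\{[w:x]\in\pp^{c+N-1}\mid x\neq0\text{ and }h_l(y,w)=g_l(x)\text{ for all }l\}.
\]
The $h_l$ generate $\oo(Y^\circ\times\af^c)$ over $\oo(Y^\circ)$, so the forms $h_l(y,\cdot)$ have no common zero other than $w=0$. Hence the condition $x\neq0$ follows from the equations. The fiber is thus cut out in $\pp^{c+N-1}$ by $s$ equations. It has codimension $s$ by Lemma~\ref{lem:smooth-connected}, and it is smooth by generic smoothness.
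\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:explicit}]
Let the group $\mu_k$ act by scalars on $\af^{k+1}$, with coordinates $u_1,u_2,w_1,\dots,w_{k-1}$. Let $W$ be the total space of $\oo_{\pp^k}(-k)$, which resolves $\Spec R\coloneqq\af^{k+1}/\mu_k$. The divisor $-K_W$ is the pullback of $\oo_{\pp^k}(1)$, so it is ample. It is generated by the sections $u_i\theta$ and $w_j\theta$, where
\[
\theta\coloneqq\partial_{u_1}\wedge\partial_{u_2}\wedge\partial_{w_1}\wedge\dots\wedge\partial_{w_{k-1}}.
\]
Give degree $0$ to the $u_i$ and degree $1$ to the $w_j$. Then $\Spec R_0=\af^2/\mu_k$, and the generating sections have degrees $1-k$ and $2-k$.
The ring $R$ is finite over $R_0[w_1^k,\dots,w_{k-1}^k]$. So in Notation~\ref{not:construction} we may take
\[
e=1,\qquad b=2-k,\qquad s=k-1,\qquad d=k(k-1).
\]
The integer $N=(k-1)^2+2$ satisfies \eqref{eq:N}. Theorem~\ref{thm:graded} gives a Fano--Mori contraction onto $\af^2/\mu_k$ from a smooth variety of dimension $(k+1)+(N-1)-(k-1)=(k-1)^2+3$.
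\end{proof}

\section{Images of Fano manifolds}\label{sec:global}

We now use both gradings of Proposition~\ref{prop:wedge}. The resulting variety is projective, and the contraction comes from one of the two factors of $\Pi$.

\begin{proof}[Proof of Theorem~\ref{introthm:global}]
Take $W$ with the $\Gm^2$-action of Proposition~\ref{prop:wedge}. Let $h_1,\dots,h_s$ be homogeneous generators of the $\cc$-algebra $R$, of nonzero degree. Since $R_{(0,0)}=\cc$, the variety $X$ of Theorem~\ref{thm:graded} is a smooth projective Fano variety.
Let $\varphi\colon X\to\pp^{N-1}$ be the projection to the second factor of $\Pi$, and let $X\to Z\to\pp^{N-1}$ be its Stein factorization.

Let $J$ be the set of indices $l$ for which the first coordinate of $d_l$ is zero. The functions $h_l$ with $l\in J$ lie in $\oo(Y)$ and vanish at $o$. The corresponding $g_l$ are general forms of positive degree on the second factor of $\Pi$. Since $|J|\leq N-2$, they have a common zero $a\in\pp^{N-1}$ at which their differentials are linearly independent. Let $U\subset\pp^{N-1}$ be a standard affine chart containing $a$, and regard these $g_l$ as functions on $U$.

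We compute the part $Z_U\coloneqq\Spec H^0(\varphi^{-1}(U),\oo_X)$ of $Z$ that lies over $U$. The part of $\mathcal W$ over $U$ is $\mathcal W_1\times U$, where $\mathcal W_1\to\pp^{N-1}$ is the bundle of Notation~\ref{not:construction} for the first grading alone. Each summand of the Koszul complex $\mathcal K_\bullet$ restricts to the pullback of $\oo_{\mathcal W_1}(-j)$ for some $j\geq0$. In $\mathcal K_1$, the summands with $j=0$ are those indexed by $J$. Consider the spectral sequence
\[
E_1^{-p,q}=H^q(\mathcal W_1\times U,\mathcal K_p)\Longrightarrow H^{q-p}(\varphi^{-1}(U),\oo_X),
\]
where $0\leq p\leq s\leq N-2$. By Lemma~\ref{lem:cohomology} applied to $\mathcal W_1$, its rows with $1\leq q\leq N-2$ vanish. Therefore $H^0(\varphi^{-1}(U),\oo_X)$ is the cokernel of $E_1^{-1,0}\to E_1^{0,0}$. By the same lemma, this cokernel is
\[
\oo(Y\times U)/(h_l-g_l\mid l\in J).
\]
In other words, $Z_U$ is the fiber product of the morphisms $(h_l)_{l\in J}\colon Y\to\af^J$ and $(g_l)_{l\in J}\colon U\to\af^J$. The second of these is smooth at $a$. So the projection $Z_U\to Y$ is smooth on a neighborhood $Z^\circ$ of the point $(o,a)$.
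\end{proof}

\section{Bases and finite symmetries}\label{sec:obstruction}

In this section, we prove Theorem~\ref{introthm:obstruction}. The argument applies to all contractions of Fano type. It compares two estimates for the log discrepancy of a divisor: an upper bound that comes from purity of the branch locus on the total space, and a lower bound that comes from a large finite group.

\begin{notation}\label{not:cone}
Let $k\geq9$ and $S\coloneqq(\pp^1)^k$. Let $S_4$ act on $\pp^1$ as the octahedral group. Define
\[
G\coloneqq\{(g_1,\dots,g_k)\in S_4^k\mid\text{all the }g_i\text{ have the same sign}\}.
\]
This group contains $A_4^k$ with index two. Let $C\coloneqq\Spec\bigoplus_{m\geq0}H^0(S,-mK_S)$ be the anticanonical cone, with its natural $G$-action. Let $L$ be the total space of $K_S$, and let $\mu\colon L\to C$ be the contraction of the zero section $E\cong S$. Put $Y\coloneqq C/G$ and $Y'\coloneqq C/A_4^k$, and let $o\in Y$ be the image of the vertex.
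\end{notation}

The canonical bundle of $L$ is trivial, so $C$ has canonical singularities.
The group $G$ acts on $C$ freely in codimension one. Indeed, a divisor of $L$ fixed pointwise by some $g\neq1$ would be the preimage of a divisor of $S$ fixed pointwise by $g$. Along the latter divisor $dg$ is a reflection, so $g$ acts non-trivially on the fibers of $K_S$.
By Theorem~\ref{thm:standard}\eqref{item:finite}, it follows that $(Y;o)$ is a klt singularity of dimension $k+1$.

\begin{theorem}\label{thm:obstruction}
No \'etale neighborhood of $(Y;o)$ is the base of a contraction of Fano type whose total space is smooth.
\end{theorem}

We begin with a lemma on invariant divisors. Its proof is the usual argument for log canonical thresholds of products (cf.~\cite{CS08}).

\begin{lemma}\label{lem:alpha}
Let $m\geq0$, and let $D$ be an $A_4^m$-invariant effective $\qq$-divisor on $(\pp^1)^m$ whose degree on each factor is less than $4$. Then $((\pp^1)^m,D)$ is klt.
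\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $F$ be any fiber of the first projection, and write $D=\gamma F+D'$, where $F$ is not a component of $D'$. Every orbit of $A_4$ on $\pp^1$ has at least four points, so $\gamma<1$. The divisor $D'|_F$ satisfies the hypotheses for $m-1$, so $(F,D'|_F)$ is klt. By Theorem~\ref{thm:standard}\eqref{item:adjunction}, the pair $((\pp^1)^m,F+D')$ is plt near $F$. Hence $((\pp^1)^m,D)$ is klt near $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
We replace $Y$ by an affine \'etale neighborhood in which $o$ has a single preimage. We replace $Y'$, $C$, and $L$ by their base changes, and keep the same names. These are again irreducible, since $G$ fixes the vertex. Suppose that $f\colon X\to Y$ is a contraction of Fano type with $X$ smooth. Write $\cc(Y')=\cc(Y)(\sqrt\psi)$. The field $\cc(Y)$ is algebraically closed in $\cc(X)$, so $\psi$ is not a square in $\cc(X)$.

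\medskip
\textit{Step 1}: We find a prime divisor $D\subset X$ that meets $f^{-1}(o)$ and for which $\ord_D\psi$ is odd.

Assume that there is none. After shrinking $Y$, we have $\operatorname{div}_X\psi=2F$ for an integral divisor $F$, which is Cartier because $X$ is smooth. The line bundle $\oo_X(F)$ is $2$-torsion. So Theorem~\ref{thm:standard}\eqref{item:bpf}, applied with $m$ odd, shows that it is globally generated. Choose a section $\xi\in\cc(X)$ of $\oo_X(F)$ that does not vanish at some point of $f^{-1}(o)$. Then $\xi^2\psi$ is a regular function on $X$, hence on $Y$, and it is nonzero at $o$. In particular, $\xi$ is algebraic over $\cc(Y)$, so it lies in $\cc(Y)$. Thus, near $o$, the double cover $Y'\to Y$ is obtained by taking the square root of a unit, and so it is \'etale. This is impossible, because $o$ has only one preimage in $Y'$.

\medskip
\textit{Step 2}: We produce a divisor over $C$ with log discrepancy at most $4$.

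The valuation $\ord_D$ restricts to a positive multiple of $\ord_P$ for a divisor $P$ over $Y$. The integer $\ord_P\psi$ is odd, and the center $f(D)$ of $P$ contains $o$. By Lemma~\ref{lem:boundary}, there is a klt pair $(Y,B)$ with $a(P;Y,B)\leq1$. Let $K_C+B_C$ be the pullback of $K_Y+B$. Since $C\to Y$ is \'etale in codimension one, $B_C$ is effective. It is $G$-invariant, and $(C,B_C)$ is klt.

Let $\hat P$ be a divisor over $C$ lying above $P$. Its inertia group is cyclic, say generated by $g\in G$. Since $P$ ramifies in $Y'$, we have $g\notin A_4^k$. So every component $g_i$ is an odd permutation of four letters, and has order $2$ or $4$. The ramification index of $\hat P$ over $P$ is the order of $g$. Hence Theorem~\ref{thm:standard}\eqref{item:finite} gives
\begin{equation}\label{eq:upper}
a(\hat P;C,B_C)\leq4.
\end{equation}

\medskip
\textit{Step 3}: We show that $a(\hat P;C,B_C)\geq k/2$.

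Write $\mu^*(K_C+B_C)=K_L+\beta E+B_L$, where $B_L$ is the strict transform of $B_C$. We have $\beta<1$, as $(C,B_C)$ is klt. Since $K_L\sim0$ and $E|_E\sim K_S$, we get $B_L|_E\equiv-\beta K_S$. So $2B_L|_E$ has degree $4\beta<4$ on each factor of $S$. By Lemma~\ref{lem:alpha} and Theorem~\ref{thm:standard}\eqref{item:adjunction}, the pair $(L,E+2B_L)$ is plt near $E$. The center of $\hat P$ on $L$ meets $E$, because the center of $P$ contains $o$. Therefore
\[
a(\hat P;L,E+2B_L)\geq0.
\]
The element $g$ acts trivially on the residue field of $\hat P$, so it fixes the center of $\hat P$ on $L$ pointwise. No $g_i$ is the identity, so $g$ has finitely many fixed points on $S$. Hence this center lies over a single point $(p_1,\dots,p_k)\in S$. Let $F_i\subset L$ be the preimage of $p_i$ under the $i$-th projection. The divisor $E+F_1+\dots+F_k$ has simple normal crossings, and so
\[
a(\hat P;L,E)\geq\sum_{i=1}^k\ord_{\hat P}F_i\geq k.
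\]
Log discrepancies are affine functions of the boundary. We conclude that
\[
a(\hat P;C,B_C)\geq a(\hat P;L,E+B_L)=\frac{a(\hat P;L,E)+a(\hat P;L,E+2B_L)}{2}\geq\frac k2.
\]
Since $k\geq9$, this contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:obstruction}]
Apply Theorem~\ref{thm:obstruction} with $k=n-1$.
\end{proof}

\section{Examples and questions}\label{sec:ex}

We close with two examples and with the problems that our method leaves open. The first example describes the smallest non-canonical case of Theorem~\ref{introthm:explicit} in classical terms.

\begin{example}\label{ex:sevenfold}
Let $g_1$ and $g_2$ be general cubic forms in $x_1,\dots,x_6$, and let
\[
\Phi\coloneqq\{w_1^3=g_1(x),\ w_2^3=g_2(x)\}\subset\pp^7.
\]
This is a smooth Fano fivefold with $-K_\Phi=2H$, where $H$ is the hyperplane class. Let $\mu_3$ act on $\af^2\times\Phi$ with weight one on $\af^2$ and on $w_1,w_2$, and trivially on the $x_i$. The fixed locus is the threefold $\{0\}\times\{w_1=w_2=0\}$. Let $\tilde X$ be its blow-up, with exceptional divisor $E$. Then $\mu_3$ acts on $\tilde X$ by a reflection along $E$, so $X\coloneqq\tilde X/\mu_3$ is a smooth sevenfold. The pullback of $-K_X$ to $\tilde X$ is
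\[
-K_{\tilde X}+2E=H+(H-E),
\]
which is ample over $\af^2$. Thus $X\to\af^2/\mu_3$ is a Fano--Mori contraction onto a surface with minimal log discrepancy $2/3$. The image of $E$ is a divisor lying over the singular point, so there is no conflict with \cite[Proposition 1.3]{AW97}.
\end{example}

Theorem~\ref{introthm:graded} also applies to singularities that are not toric.

\begin{example}
Let $Y$ be the affine cone over the Grassmannian $\Gr(p,n)$ with respect to $\oo(k)$, where $k\geq1$. For $k>n$, this singularity is klt but not canonical. Choose $m>\max(n,k)$, and let $W$ be the total space of $\oo(-k)$ on $\Gr(p,m)$. Then $-K_W$ is the pullback of $\oo(m-k)$, so it is ample. Give each Pl\"ucker coordinate the degree equal to the number of its indices that exceed $n$. The part of degree zero of $H^0(W,\oo_W)$ is $\oo(Y)$. Hence $Y$ is the base of a Fano--Mori contraction of a smooth variety.
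\end{example}

The proof of Theorem~\ref{thm:obstruction} gives nothing for surfaces, because the minimal resolution of a klt surface singularity is a contraction of Fano type. On the other hand, the wedge construction uses the toric structure in an essential way. So the following case is what remains of the classification in dimension two.

\begin{question}\label{quest:surfaces}
Which non-cyclic quotient surface singularities occur on the base of a Fano--Mori contraction of a smooth variety? Does the $E_8$ singularity occur?
\end{question}

The total spaces in Theorem~\ref{introthm:toric} are usually not toric, since their general fibers are complete intersections of large degree.

\begin{question}
Which affine toric varieties are the base of a toric Fano--Mori contraction of a smooth toric variety?
\end{question}

Finally, consider all Fano--Mori contractions from smooth varieties of dimension at most $n$ onto surfaces, and let $\delta(n)$ be the infimum of the minimal log discrepancies of the bases. Birkar's theorem \cite{Bir23} gives $\delta(n)>0$, while Theorem~\ref{introthm:explicit} gives $\delta(n)=O(n^{-1/2})$.

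\begin{question}
How fast does $\delta(n)$ tend to zero? Is it bounded below by a negative power of $n$?
\end{question}

\end{document}
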